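# Multi-task privatization with arbitrary private features, and the privacy funnel to within one bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang reduced multi-task privatization to a linear program when the private feature is a component-wise deterministic function of independent data components. We remove both restrictions on the feature. One linear program describes the tradeoff among leakage, rate and utilities for every feature, up to explicit error terms that are essentially sharp. In the Liu–Wang model the error vanishes, which proves their conjecture on the released rate. For i.i.d. attributes we determine the second-order term of the minimum leakage, for arbitrary features and overlapping tasks. We also show that a convex program gives the privacy funnel of every finite distribution to within one bit, although exact computation is NP-hard.

## 1. The problem and previous results

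Logarithms are binary. Let $(S,X)$ be finitely valued, where $X=(X_1,\dots,X_m)$ has independent *blocks* and the channel $P_{S|X}$ to the private feature is arbitrary. The *tasks* are sets $A_1,\dots,A_K\subseteq[m]$.

A *mechanism* is a channel $P_{Y|X}$, so $S-X-Y$ is a Markov chain. Its leakage is $I(S;Y)$ and its rate is $I(X;Y)$. It is *parallel* if $P_{Y|X}=\prod_jP_{Y_j|X_j}$. For $D\in\mathbb R_+^K$ let
$$L^*(D)=\min\{I(S;Y):\ H(X_{A_k}|Y)\le D_k\text{ for all }k\}.$$
This is the problem of [1], with utility levels $H(X_{A_k})-D_k$. We allow countable outputs. By the support lemma, finite outputs suffice and the minimum is attained.

If the data has $N$ independent attributes, one may take $m=N$. One may also merge the attributes that belong to the same tasks, which gives $m\le 2^K$ for every $N$.

The best previous results that I know are the following.

- **Several tasks.** Liu and Wang [1] assume $S=(f_1(X_1),\dots,f_m(X_m))$. They prove that parallel mechanisms attain $L^*$ and that $L^*$ is the value of a linear program. They conjecture that parallel mechanisms also minimize the rate at minimum leakage. They leave non-deterministic features open.
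- **Noisy features.** Zamani, Oechtering and Skoglund [2] (see also [3]) allow independent noisy pairs $(S_i,X_i)$, but let the mechanism read $S$. Their bounds concern a weighted sum of utilities, and the gap between them is in general linear in $N$.
- **One task.** The case $m=K=1$ is the privacy funnel [4], written $\mathrm{PF}(D)$. The bound $\mathrm{PF}(D)\ge(I(S;X)-D)^+$ is in [5]. Datta, Hirche and Winter [6] show that it is tight up to $o(n)$ for $n$ i.i.d. copies. Bruno and Vaccaro [7] prove that computing $\mathrm{PF}$ is NP-hard, even with additive error of order $|\mathcal X|^{-2}$.

A pair $(S,X)$ is *perfectly representable* if some mechanism $Z$ has $I(S;Z)=0$ and $H(X|Z)=I(S;X)$. This holds when $S$ is a function of $X$ [1]. Coban, Shkel and Telatar [8] characterize all such pairs.

## 2. New results

For $B\subseteq[m]$ put
$$\imath_B=\log\frac{P(S|X_B)}{P(S)},\qquad I_B=\mathbb E\,\imath_B=I(S;X_B),\qquad r(B)=\sum_{j\in B}r_j .$$
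Define
$$\mathcal P=\{(\ell,r):\ 0\le r_j\le H(X_j)\ \ \forall j,\quad \ell+r(B)\ge I_B\ \ \forall B\subseteq[m]\},$$
$$\Lambda(D)=\min\{\ell:\ (\ell,r)\in\mathcal P,\ r(A_k)\le D_k\ \ \forall k\},\qquad \Delta=m+\mathbb E\max_B(\imath_B-I_B).$$

**Theorem 1 (arbitrary features).** For every mechanism $Y$ there is an $r$ with $(I(S;Y),r)\in\mathcal P$ and $r(A)\le H(X_A|Y)$ for all $A$, with equality for $A=[m]$.

In the other direction, let $(\ell,r)\in\mathcal P$.

**(a)** For every feature $S$, some parallel $Y'$ has $H(X_j|Y'_j)=r_j$ for all $j$ and $I(S;Y')\le\ell+\Delta$.

**(b)** If $S=f(X)$ for any function $f$, some mechanism $Y'$ has
$$I(S;Y')\le\ell,\qquad I(X;Y')\le H(X)-r([m]),\qquad H(X_j|Y')\le r_j+\log(r_j+1)+4\quad\forall j.$$
The term $\log(r_j+1)+4$ can be dropped if the blocks are uniform on finite abelian groups and $f$ is a homomorphism.

**(c)** If $S=(S_1,\dots,S_m)$ and the pairs $(S_j,X_j)$ are independent and perfectly representable, then (a) holds with $0$ in place of $\Delta$.

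Consequently,
$$0\le L^*(D)-\Lambda(D)\le\begin{cases}\Delta&\text{always},\\ m\,(\log(I(S;X)+1)+4)&\text{in case (b)},\\ 0&\text{in case (c)}.\end{cases}\tag{1}$$
If mechanisms may read $S$, the first assertion and (b) hold for every $S$.

For $n$ i.i.d. copies of a fixed source, $\Delta=O(\sqrt n)$, because each $\imath_B$ has variance $O(n)$. In the model of [2] with a fixed number of tasks, (b) reduces the gap from linear to logarithmic in $N$.

**Corollary 1 (the Liu–Wang conjecture).** In case (c), every mechanism is matched or improved by a parallel one in leakage, rate and all utilities simultaneously. The minimum rate at leakage at most $L$ is
$$H(X)-\max\{r([m]):\ (L,r)\in\mathcal P,\ r(A_k)\le D_k\ \ \forall k\}.$$

This follows at once from Theorem 1, since the parallel $Y'$ has $H(X_A|Y')=r(A)$ for all $A$.

The next theorem makes no structural assumption.

**Theorem 2 (the privacy funnel to within one bit).** For any finite pair $(S,X)$ and $D\ge0$, let $\imath=\log\frac{P(S|X)}{P(S)}$ and
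$$F(D)=\inf\Big\{\mathbb E\log\big(1+2^{\,\imath-\varphi(X)}\big):\ \varphi:\mathcal X\to\mathbb R,\ \mathbb E\varphi(X)\le D\Big\}.$$
Then
$$F(D)-1\le \mathrm{PF}(D)\le F(D).$$
The same holds if $\varphi$ is restricted to the box $0\le\varphi(x)\le\log\frac1{P(x)}$.

The restricted problem minimizes a Lipschitz convex function of $|\mathcal X|$ bounded variables. The proof turns each feasible $\varphi$ into an explicit mechanism. So for fixed $\varepsilon>0$, a mechanism within $1+\varepsilon$ bits of optimal can be found in polynomial time.

**Corollary 2.** Let $(S,X)$ consist of any number of independent pairs $(S_i,X_i)$ with information densities $\imath_i$. Put $\xi_i=\imath_i-\mathbb E[\imath_i|X_i]$ and $\sigma^2=\sum_i\mathbb E\xi_i^2$, and suppose $|\xi_i|\le b$. With $\zeta$ standard normal, for every $D\ge0$,
$$\big|\mathrm{PF}(D)-\mathbb E\,(I(S;X)-D+\sigma\zeta)^+\big|\le1+2b .$$

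Finally, fix a source and tasks as in Section 1. Let $L_n^*$ be the minimum leakage for $n$ i.i.d. copies, with feature $S^n$ and blocks $X_j^n$. Put
$$\mu_B(X)=\mathbb E[\imath_B|X],\qquad \xi_B=\imath_B-\mu_B(X),$$
and let $(G_B)_B$ be the centered Gaussian vector with the covariance of $(\xi_B)_B$. Let $\overline\Gamma$ be the closure of the set of entropy functions $B\mapsto H(U_B)$ of finite random vectors $(U_1,\dots,U_m)$. It is a convex cone [14].

**Theorem 3 (second order).** For all $d,e\in\mathbb R_+^K$,
$$L_n^*(nd+\sqrt n\,e)=n\Lambda(d)+\sqrt n\,\Psi+o(\sqrt n),$$
where $\Psi$ is the finite number
$$\Psi=\inf\ \frac{\mathbb E\max_B\big(I_B+tG_B-\rho(B)\big)-\Lambda(d)}{t}.\tag{2}$$
The infimum is over $t>0$ and $\rho\in\overline\Gamma$ with $\rho(A_k)\le d_k+te_k$ for all $k$.

Section 8 shows that the error terms in Theorem 1 are essentially sharp, that perfect representability is necessary in (c), and that $\overline\Gamma$ cannot be replaced by the polymatroid cone.

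**Scope.** Theorems 1 and 3 keep two assumptions of [1]: independence, now needed only between blocks, and tasks that are sub-vectors. Formula (2) is variational, and no explicit description of $\overline\Gamma$ is known for $m\ge4$.

**Tools.** We use three published results.

- *Sandwich theorem* (Frank [10]). If $g\le\rho$ on $2^{[m]}$, with $g$ supermodular, $\rho$ submodular and $g(\emptyset)=\rho(\emptyset)=0$, then some $z\in\mathbb R^m$ has $g(B)\le z(B)\le\rho(B)$ for all $B$. It has been used before in multiple-access secrecy, for example in [11].
- *Strong functional representation lemma* (Li and El Gamal [9]). For finite $(U,V)$ there is a finite $Z$, independent of $U$, such that $V$ is a function of $(U,Z)$ and $H(V|Z)\le I(U;V)+\log(I(U;V)+1)+4$.
- *Mean central limit theorem* (Goldstein [13]). If the $\xi_i$ are independent and centered with total variance $s^2>0$, then the Wasserstein distance $W_1(\sum_i\xi_i,\,s\zeta)$ is at most $\sum_i\mathbb E|\xi_i|^3/s^2$.

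The Jensen step in Lemma 4 is the standard soft-covering calculation [12]. The Poisson mechanism in Section 6 is inspired by the Poisson constructions of [9]. Gaussian integrals like the one in Corollary 2 also occur in the second-order analysis of hashing [15].

## 3. Two polyhedral lemmas

By independence, $I_B=\sum_{j\in B}H(X_j)-H(X_B|S)$. So $B\mapsto I_B$ lies in the cone $\mathcal C$ of nondecreasing supermodular functions that vanish at $\emptyset$.

**Lemma 1.** The first assertion of Theorem 1 holds for any $Y$ jointly distributed with $(S,X)$.

*Proof.* Let $\ell=I(S;Y)$ and $\rho(B)=H(X_B|Y)$. The function $\rho$ is nondecreasing and submodular, and
$$I_B\le I(S;Y)+I(S;X_B|Y)\le\ell+\rho(B).$$
Put $g(\emptyset)=0$ and $g(B)=I_B-\ell$ otherwise. Since $\ell\ge0$, $g$ is supermodular. The sandwich theorem gives $z$ with $g(B)\le z(B)\le\rho(B)$.

Choose $r\ge z$ maximal subject to $r(B)\le\rho(B)$ for all $B$. Every $j$ lies in a set on which equality holds. By submodularity these sets are closed under union, so $r([m])=\rho([m])$. Hence
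$$0\le\rho([m])-\rho([m]\setminus\{j\})\le r_j\le\rho(\{j\})\le H(X_j).$$
Also $\ell+r(B)\ge I_B$, because $r\ge z$. ∎

Let $g\in\mathcal C$. For a permutation $\pi$ of $[m]$ write $B_i=\{\pi(1),\dots,\pi(i)\}$. For $0\le u\le m$, the *corner* $v=(\pi,u)$ is the point
$$\ell^v=g(B_u),\qquad r^v_{\pi(i)}=\begin{cases}0,&i\le u,\\ g(B_i)-g(B_{i-1}),&i>u.\end{cases}$$
It depends linearly on $g$.

**Lemma 2.** Every corner satisfies $r\ge0$ and $\ell+r(B)\ge g(B)$ for all $B$. Every $(\ell,r)$ satisfying these inequalities dominates, coordinatewise, a convex combination of corners.

*Proof.* This is a variant of Edmonds' greedy argument. Add the elements of $B\setminus B_u$ to $B_u$ in the order $\pi$. By supermodularity, adding $j$ increases $g$ by at most $r_j^v$. Thus $\ell^v+r^v(B)\ge g(B_u\cup B)\ge g(B)$.

For the second claim, by separation it suffices to find, for any weights $\omega_0,\dots,\omega_m\ge0$, a corner whose cost is at most $\omega_0\ell+\sum_j\omega_jr_j$. Let $\pi$ sort $\omega_1,\dots,\omega_m$ in decreasing order, and let $u$ count those that are at least $\omega_0$. Put $c_0=\omega_0$, $c_i=\min(\omega_0,\omega_{\pi(i)})$ and $c_{m+1}=0$. Then
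$$\omega_0\ell+\sum_j\omega_jr_j\ \ge\ \sum_{i=u}^m(c_i-c_{i+1})\big(\ell+r(B_i)\big)\ \ge\ \sum_{i=u}^m(c_i-c_{i+1})\,g(B_i).$$
Both inequalities are equalities at the corner $(\pi,u)$. ∎

## 4. Three lemmas on mechanisms

**Lemma 3 (converse).** For any $Y$, with $h_B=-\log P(X_B|Y)$,
$$I(S;Y)\ge\mathbb E\log\sum_B2^{\,\imath_B-h_B}-m.$$

*Proof.* Since $P(s|y)\ge P(x_B|y)P(s|x_B,y)$,
$$2^{\,\imath_B-h_B}\frac{P(S)}{P(S|Y)}\le\frac{P(S|X_B)}{P(S|X_B,Y)}.$$
The right side has mean at most $1$. Sum over the $2^m$ sets $B$, take logarithms, and apply Jensen's inequality. ∎

The matching construction hides each block in a list of decoys. Let $T$ be a function of $X$. For each value $\tau$ of $T$, let $q_\tau$ be a law on a finite product set $\prod_j\mathcal W_j^\tau$. Draw $W\sim q_T$ using fresh randomness.

For each $j$, form a list $\mathsf L_j$ indexed by $\mathcal W_j^T$. Its entry at $W_j$ is $X_j$, and all other entries are fresh independent samples from $P_{X_j}$. Release $Y=(T,\mathsf L_1,\dots,\mathsf L_m)$.

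**Lemma 4 (planting).** This mechanism has $H(X_A|Y)\le H(W_A|T)$ for all $A$, and
$$I(S;Y)\le H(T)+\mathbb E\log\sum_Bp_B\,2^{\imath_B},\qquad p_B=q_T\big\{w:\{j:w_j=W_j\}=B\big\}.$$

*Proof.* The first claim holds because $X_A$ is a function of $(Y,W_A)$.

Let $Q_\tau$ be the law of the lists when all entries are fresh samples. Write $\mathsf l(w)=(\mathsf l_j(w_j))_j$. By independence of the blocks,
$$P(s,\tau,\mathsf l)=Q_\tau(\mathsf l)\sum_wq_\tau(w)\,\mathbf 1\{T(\mathsf l(w))=\tau\}\,P_{S|X}(s|\mathsf l(w)).$$
Use $P(\tau)Q_\tau(\mathsf l)$ as a reference law for $Y$ and drop the indicator. This gives
$$I(S;Y)\le\mathbb E\log\frac{P(S,T,\mathsf L)}{P(S)P(T)Q_T(\mathsf L)}\le H(T)+\mathbb E\log\sum_wq_T(w)\frac{P_{S|X}(S|\mathsf L(w))}{P(S)}.$$
Condition on $(S,X,W)$. If $w$ agrees with $W$ exactly on $B$, then $\mathsf L(w)$ equals $X_B$ on $B$ and is a fresh sample elsewhere. The last ratio therefore has conditional mean $2^{\imath_B}$. Jensen's inequality finishes the proof. ∎

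**Lemma 5 (repair).** Suppose $H(X_A|Y)\le D+\delta$ with $D,\delta\ge0$. One can append data to $Y$ so that $H(X_A|Y)\le D$, while the leakage grows by at most $\delta$.

*Proof.* If $H(X_A|Y)>D$, append $X_A$ with probability $p=1-D/H(X_A|Y)$, using an independent public coin. The leakage grows by $p\,I(S;X_A|Y)\le p\,H(X_A|Y)\le\delta$. ∎

## 5. Proof of Theorem 1

Lemma 1 gives the first assertion and the lower bound in (1).

**(a)** Apply Lemma 4 with $T$ constant and with independent $W_j$, uniform on $M_j=\lfloor2^{r_j}\rfloor$ points. The mechanism is parallel, and $H(X_j|Y_j)\le r_j$. Moreover,
$$\sum_Bp_B2^{r(B)}=\prod_j\Big(1+\frac{2^{r_j}-1}{M_j}\Big)\le2^m .$$
Hence
$$I(S;Y)\le m+\mathbb E\max_B(\imath_B-r(B))\le\ell+\Delta.$$
Now erase each $Y_j$ independently, with the probability that raises $H(X_j|Y_j)$ to exactly $r_j$. This is possible because $r_j\le H(X_j)$, and it cannot increase the leakage.

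**(b)** We construct a mechanism that reads $(S,X)$. When $S=f(X)$, it is an ordinary mechanism. By Lemma 2, $(\ell,r)\ge\sum_v\theta_v(\ell^v,r^v)$ for a probability vector $\theta$ on the corners of $g(B)=I_B$.

Fix a corner $v$, and relabel the blocks so that $\pi$ is the identity. For $j\le u$ put $Y_j^v=X_j$. For $j>u$, let $Y_j^v$ be the variable given by the strong functional representation lemma for $U=(S,X_{[j-1]})$ and $V=X_j$. Here $I(U;V)=r_j^v$, by independence of the blocks. Sample each $Y_j^v$ from its conditional law given $(S,X_{[j]})$, with independent randomness for different $j$.

The outputs before $j$ are generated from $(S,X_{[j-1]})$ and their own randomness. So for $j>u$, $Y^v_j$ is independent of $(S,X_{[j-1]},Y^v_{[j-1]})$. The chain rule gives
$$I(S;Y^v)=I(S;X_{[u]})=\ell^v.$$
For every $j$ we also have
$$H(X_j|Y_j^v)\le r_j^v+\log(r_j^v+1)+4,\qquad I(S,X;Y_j^v)=H(X_j)-r_j^v .$$
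For $j>u$, the identity holds because $I(S,X;Y^v_j)=I(V;Y_j^v|U)=H(V|U)$.

Draw $v\sim\theta$ independently of the data. Put $\bar r=\sum_v\theta_vr^v\le r$, and choose $p_j\in[0,1]$ with $r_j=(1-p_j)\bar r_j+p_jH(X_j)$. Release $v$ and the $Y_j^v$, erasing the $j$th output independently with probability $p_j$.

The leakage is at most $\sum_v\theta_v\ell^v\le\ell$. Concavity of the logarithm gives the bound on $H(X_j|Y')$. The outputs are conditionally independent given $(S,X,v)$, so
$$I(S,X;Y')\le\sum_j(1-p_j)\big(H(X_j)-\bar r_j\big)=H(X)-r([m]).$$

In the group case, $U$ is a homomorphic image of $X$. Given $U$, the block $X_j$ is therefore uniform on a coset of a fixed subgroup. Take $Y_j^v$ to be the offset of $X_j$ from a fixed representative of its coset. This is independent of $U$, determines $X_j$ together with $U$, and has $H(X_j|Y_j^v)=I(U;X_j)$. So there is no loss.

To obtain the second line of (1), take an optimal point for $\Lambda(D)$ and truncate each $r_j$ at $I(S;X)$. The point stays feasible. Apply (b), and then apply Lemma 5 to each block with target $r_j$.

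**(c)** Here $I_B=\sum_{j\in B}I_{\{j\}}$, so $\ell\ge\sum_j(I_{\{j\}}-r_j)^+$. For block $j$, consider releasing $X_j$, releasing a perfect representation, or releasing nothing. The respective pairs (conditional entropy, leakage) are
$$(0,I_{\{j\}}),\qquad(I_{\{j\}},0),\qquad(H(X_j),0).$$
A public coin choosing between two adjacent options attains $(r_j,(I_{\{j\}}-r_j)^+)$. Use independent coins for the blocks. The leakages then add. ∎

## 6. Proof of Theorem 2 and Corollary 2

**Lower bound.** Let $Y$ be feasible, let $h=-\log P(X|Y)$, and put $\varphi(x)=\mathbb E[h|X=x]$. Then $\mathbb E\varphi(X)\le D$. Also
$$0\le\varphi(x)=\log\tfrac1{P(x)}-D_{\rm KL}(P_{Y|X=x}\|P_Y),$$
so $\varphi$ lies in the box. Given $X$, the variables $\imath$ and $h$ are independent. Lemma 3 with $m=1$ and convexity of $z\mapsto\log(1+2^z)$ give
$$I(S;Y)+1\ge\mathbb E\log(1+2^{\,\imath-h})\ge\mathbb E\log(1+2^{\,\imath-\varphi(X)}).$$

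**Upper bound.** Let $\varphi$ be any real function with $\mathbb E\varphi(X)\le D$. Independently of $(S,X)$, draw independent Poisson variables $\Pi_x$ with means $P(x)2^{\varphi(x)}$. Release the histogram
$$Y_x=\Pi_x+\mathbf 1\{X=x\},\qquad x\in\mathcal X .$$
Let $Q$ be the law of $\Pi$, and put $\Theta(y)=\sum_xy_x2^{-\varphi(x)}$. The formula for Poisson probabilities gives
$$P(x,y)=Q(y)\,y_x2^{-\varphi(x)},\qquad P(y)=Q(y)\,\Theta(y).$$
So $\kappa:=\mathbb E\log\Theta(Y)=D_{\rm KL}(P_Y\|Q)$ is nonnegative. It is finite because $\mathbb E\Theta(Y)<\infty$.

Since $Y_X\ge1$, we have $P(X|Y)\ge2^{-\varphi(X)}/\Theta(Y)$. Therefore $H(X|Y)\le D+\kappa$.

For the leakage, note that
$$\frac{P(S|Y)}{P(S)}=\frac1{\Theta(Y)}\sum_xY_x2^{-\varphi(x)}\frac{P(S|x)}{P(S)} .$$
Given $(S,X)$, the sum has mean $1+2^{\,\imath-\varphi(X)}$. By Jensen's inequality,
$$I(S;Y)\le\mathbb E\log(1+2^{\,\imath-\varphi(X)})-\kappa .$$
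Lemma 5 with $\delta=\kappa$ now gives a feasible mechanism with leakage at most $\mathbb E\log(1+2^{\,\imath-\varphi(X)})$. ∎

**Proof of Corollary 2.** Since $z^+\le\log(1+2^z)\le z^++1$, Theorem 2 shows that $\mathrm{PF}(D)$ is within $1$ of
$$\inf\{\mathbb E(\imath-\varphi(X))^+:\ \mathbb E\varphi(X)\le D\}.$$
Write $\imath=\mu(X)+\sum_i\xi_i$ with $\mu(X)=\mathbb E[\imath|X]$. Given $X$, the $\xi_i$ are independent and centered, with variances $v_i(X_i)\le b^2$. Put $\sigma_X^2=\sum_iv_i(X_i)$.

By the mean central limit theorem, the conditional law of $\sum_i\xi_i$ is within $W_1$-distance $b$ of the law of $\sigma_X\zeta$. If $\sigma>0$, then
$$\mathbb E|\sigma_X-\sigma|\le\frac{\sqrt{\operatorname{Var}(\sigma_X^2)}}{\sigma}\le\frac{\sqrt{\sum_i\mathbb Ev_i(X_i)^2}}{\sigma}\le b .$$
If $\sigma=0$, then $\sigma_X=0$. So for every $\varphi$, the quantity $\mathbb E(\imath-\varphi(X))^+$ is within $2b$ of
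$$\mathbb E(\mu(X)-\varphi(X)+\sigma\zeta)^+,$$
where $\zeta$ is independent of $X$. By Jensen's inequality, this last expression is minimized by $\varphi=\mu+D-I(S;X)$. ∎

## 7. Proof of Theorem 3

For a single-letter function, a superscript $n$ denotes its sum over the $n$ copies. Thus $\imath_B^n=\mu_B^n+\xi_B^n$.

Condition on the sequence of $X$-letters. The summands of the vector $\xi^n$ are then independent, centered and bounded. Almost surely their average covariance tends to that of $G$. The Lindeberg theorem and uniformly bounded second moments give almost sure convergence in $W_1$, taken with the sup norm. By bounded convergence,
$$\mathbb E\,W_1\big(\mathrm{Law}(\xi^n/\sqrt n\mid X^n),\ \mathrm{Law}(G)\big)\to0.\tag{3}$$

**Lower bound.** Let $Y$ be feasible, and put $\rho(B)=H(X_B^n|Y)/n$. This is a nonnegative combination of entropy functions, so $\rho\in\overline\Gamma$. It is admissible in (2) with $t=n^{-1/2}$.

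Apply Lemma 3 and bound the sum below by its largest term. Both $\mu_B^n$ and $h_B$ are functions of $(X^n,Y)$. By the Markov condition, the law of $\xi^n$ given $(X^n,Y)$ is its law given $X^n$. So (3) lets us replace $\xi^n$ by an independent $\sqrt n\,G$, with an error $o(\sqrt n)$ that is uniform in $Y$. Jensen's inequality then gives
$$\begin{aligned}I(S^n;Y)&\ge\mathbb E\max_B(\mu_B^n+\sqrt n\,G_B-h_B)-o(\sqrt n)\\&\ge n\,\mathbb E\max_B(I_B+tG_B-\rho(B))-o(\sqrt n)\\&\ge n\Lambda(d)+\sqrt n\,\Psi-o(\sqrt n).\end{aligned}$$

**Upper bound.** Fix an admissible pair $(t,\rho)$ and $\varepsilon>0$. Put $a=\sqrt n/t$, and take $n\ge a$. Let $(\ell,r)$ be optimal for $\Lambda(d)$.

*Step 1: adapt the optimal point to the data.* By Lemma 2, $(\ell,r)$ is a convex combination of corners of $B\mapsto I_B$ plus a nonnegative vector. In this expression replace $I_B$ by $\mu_B(x)$, keeping the coefficients and the added vector. Call the result $(\hat\ell(x),\hat r(x))$. By linearity its mean is $(\ell,r)$. Define
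$$\hat s_B(x)=\hat\ell(x)+\sum_{j\in B}\hat r_j(x)-\mu_B(x),\qquad s_B=\mathbb E\hat s_B=\ell+r(B)-I_B.$$

We claim that each $\hat r_j$ and each $\hat s_B$ either has positive mean or vanishes almost surely.

By Lemma 2, each of them is a nonnegative constant plus a linear functional of $\mu(x)$ that is nonnegative on $\mathcal C$. By Farkas' lemma, such a functional is a nonnegative combination of the forms
$$g(B\cup\{j\})-g(B),\qquad g(A\cup B)+g(A\cap B)-g(A)-g(B).$$
At $g=\imath$ these forms are the conditional information densities of
$$I(S;X_j|X_B),\qquad I(X_{A\setminus B};X_{B\setminus A}|S,X_{A\cap B}).$$
An information density has positive mean or vanishes almost surely. Taking conditional expectations given $X$ proves the claim.

Since $a=o(n)$, the claim and Hoeffding's inequality give
$$\mathbb E(ar_j-\hat r_j^n)^+\to0,\qquad\mathbb E(as_B-\hat s_B^n)^+\to0.\tag{4}$$

*Step 2: the mechanism.* Choose a finite random vector $U$ with $|H(U_B)-\rho(B)|\le\varepsilon$ for all $B$. Let $\mathbf U$ consist of $\lceil a\rceil$ fresh i.i.d. copies of $U$. Apply Lemma 4 with
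$$T_j=\big\lceil(\hat r_j^n-ar_j)^+\big\rceil,\qquad W_j=(\mathbf U_j,\ T_j\text{ fresh fair bits}).$$
Each $T_j$ takes $O(n)$ values, so $H(T)=O(\log n)$. By (4), $\mathbb ET_j\le(n-a)r_j+O(1)$. Hence
$$\begin{aligned}H(X^n_{A_k}|Y)&\le(n-a)\,r(A_k)+a\rho(A_k)+\varepsilon a+O(1)\\&\le nd_k+\sqrt n\,e_k+\varepsilon a+O(1).\end{aligned}\tag{5}$$

*Step 3: the leakage.* Let $\eta=\max_B|-\log P(\mathbf U_B)-a\rho(B)|$. The law of large numbers gives $\mathbb E\eta\le\varepsilon a+o(a)$.

The weight $p_B$ is at most the marginal $q_T$-probability of $W_B$, which is $P(\mathbf U_B)\,2^{-\sum_{j\in B}T_j}$. Therefore
$$\begin{aligned}\imath_B^n+\log p_B&\le\mu_B^n+\xi_B^n-\sum_{j\in B}\hat r_j^n+a\,r(B)-a\rho(B)+\eta\\&=\hat\ell^n+\xi_B^n+a\big(I_B-\rho(B)-\ell\big)+(as_B-\hat s_B^n)+\eta .\end{aligned}$$
Bound the sum in Lemma 4 by $2^m$ times its largest term. Using (3) and (4),
$$I(S^n;Y)\le n\ell+a\Big(\mathbb E\max_B\big(I_B+tG_B-\rho(B)\big)-\ell\Big)+\varepsilon a+o(\sqrt n).$$
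Apply Lemma 5 to each task to remove the excess in (5). This adds at most $K\varepsilon a+O(1)$ to the leakage. Let $n\to\infty$, then let $\varepsilon\to0$, and then take the infimum over $(t,\rho)$. We obtain
$$\limsup_n\frac{L_n^*(nd+\sqrt n\,e)-n\Lambda(d)}{\sqrt n}\le\Psi.\tag{6}$$

**Finiteness.** Taking $\rho=0$ shows $\Psi<\infty$. Lowering the $r_j$ by a total of $\delta$, keeping them nonnegative, and raising $\ell$ by $\delta$ preserves membership in $\mathcal P$. So Theorem 1 gives
$$L_n^*(nd+\sqrt n\,e)\ge n\Lambda(d+e/\sqrt n)\ge n\Lambda(d)-\sqrt n\sum_ke_k.$$
With (6), this shows $\Psi\ge-\sum_ke_k$. ∎

## 8. Sharpness

**The error $\Delta$ is optimal to within $2m$ bits.** Let each block consist of $n$ fair bits. Let $S$ be obtained by flipping every bit independently with a fixed probability in $(0,\frac12)$. Take the singletons as tasks, with $D_j=I_{\{j\}}$. Then $\Lambda(D)=0$.

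Every feasible $Y$ has $H(X_B|Y)\le I_B$ for all $B$. The vector $(\imath_B)_B$ depends only on the flips, so it is independent of $(X,Y)$. Lemma 3 and Jensen's inequality give
$$L^*(D)\ge\mathbb E\max_B(\imath_B-I_B)-m=\Delta-2m.$$
Here $\Delta$ is of order $m\sqrt n$.

**The loss in (b) is optimal to within 5 bits.** Li and El Gamal [9, Proposition 2] construct finite pairs $(S,X_1)$, with $J=I(S;X_1)$ arbitrarily large, having the following property. Every $Z$ that is independent of $S$ and has $H(X_1|S,Z)=0$ satisfies
$$H(X_1|Z)\ge J+\log(J+1)-1.$$
By functional representation, write $S=f(X_1,X_2)$ with $X_2$ independent of $X_1$. The point $\ell=0$, $r=(J,H(X_2))$ lies in $\mathcal P$. Any zero-leakage $Y$ extends to such a $Z$, by appending a functional representation of $X_1$ given $(S,Y)$. Hence $H(X_1|Y)\ge r_1+\log(r_1+1)-1$.

**Perfect representability is necessary.** Take $n$ i.i.d. copies of a pair $(S,X)$ as $n$ separate blocks. Use the single task consisting of all of them, with $D=nI(S;X)$.

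The function $\mathrm{PF}$ of the pair is nonincreasing, and convex by time sharing. So every feasible parallel mechanism leaks at least $n\,\mathrm{PF}(I(S;X))$. On the other hand, merging the blocks and applying (a) gives leakage $O(\sqrt n)$. Parallel mechanisms can therefore be optimal for all $n$ only if $\mathrm{PF}(I(S;X))=0$, which is perfect representability.

Together with (c), this shows that the Liu–Wang parallelization theorem holds for all powers of a pair if and only if the pair is perfectly representable.

**Non-Shannon inequalities affect $\Psi$.** Take the bit-flip source above with $m=4$ and one bit per block. Zhang and Yeung [14] give a linear inequality that holds on $\overline\Gamma$, holds with equality on modular functions, and fails for some polymatroid $g$. Let every nonempty $A$ be a task, with $d_A=I_A$ and $e_A=g(A)$. Then $\Lambda(d)=0$.

Write $\rho(B)=I_B+t\tilde\rho(B)$. Problem (2) becomes the minimization of $\mathbb E\max_B(G_B-\tilde\rho(B))$ subject to $\tilde\rho\le g$ and $\rho\in\overline\Gamma$. If all polymatroids $\rho$ were allowed, the minimum would be attained at $\tilde\rho=g$.

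Since $B\mapsto I_B$ is modular, $\rho\in\overline\Gamma$ forces $\tilde\rho$ to satisfy the Zhang–Yeung inequality. Hence $\tilde\rho(B)\le g(B)-\delta$ for some $B$, where $\delta>0$ depends only on $g$. Here $G_B=\sum_{j\in B}G_{\{j\}}$ with independent nondegenerate terms, so each $B$ maximizes $G_B-g(B)$ with positive probability. It follows that $\Psi$ is strictly larger than its polymatroid relaxation.

## References

1. T.-Y. Liu and I-H. Wang, *Robust privatization with multiple tasks and the optimal privacy-utility tradeoff*, arXiv:2010.10081.
2. A. Zamani, T. J. Oechtering and M. Skoglund, *Multi-user privacy mechanism design with non-zero leakage*, arXiv:2211.15525.
3. A. Zamani, S. Daei, T. J. Oechtering and M. Skoglund, *Multi-task private semantic communication*, arXiv:2405.08709.
4. A. Makhdoumi, S. Salamatian, N. Fawaz and M. Médard, *From the information bottleneck to the privacy funnel*, IEEE ITW, 2014.
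5. F. P. Calmon, A. Makhdoumi, M. Médard, M. Varia, M. Christiansen and K. R. Duffy, *Principal inertia components and applications*, arXiv:1704.00820.
6. N. Datta, C. Hirche and A. Winter, *Convexity and operational interpretation of the quantum information bottleneck function*, arXiv:1810.03644.
7. R. Bruno and U. Vaccaro, *The information bottleneck and the privacy funnel are NP-hard*, arXiv:2610.22272.
8. S. E. Coban, Y. Y. Shkel and E. Telatar, *Structure and complexity of perfect functional representations*, arXiv:2611.25094.
9. C. T. Li and A. El Gamal, *Strong functional representation lemma and applications to coding theorems*, IEEE Trans. Inf. Theory 64 (2018), 6967–6978.
10. A. Frank, *An algorithm for submodular functions on graphs*, Ann. Discrete Math. 16 (1982), 97–120.
11. E. Wakakuwa, *Quantum multiple-access one-time pad*, arXiv:2208.12016.
12. J. Hou and G. Kramer, *Informational divergence approximations to product distributions*, Canadian Workshop on Information Theory, 2013.
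13. L. Goldstein, *Bounds on the constant in the mean central limit theorem*, Ann. Probab. 38 (2010), 1672–1689.
14. Z. Zhang and R. W. Yeung, *A non-Shannon-type conditional inequality of information quantities*, IEEE Trans. Inf. Theory 43 (1997); *On characterization of entropy function via information inequalities*, ibid. 44 (1998).
15. M. Hayashi and V. Y. F. Tan, *Equivocations, exponents, and second-order coding rates under various Rényi information measures*, IEEE Trans. Inf. Theory 63 (2017).
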